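\documentclass{amsart}
\usepackage{amssymb, amsmath}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{A short proof of the pentagonal theorem of 109}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_5(x)=\frac{3x^2-x}2$. A sum $\alpha_1P_5(x_1)+\cdots+\alpha_kP_5(x_k)$ with positive integer coefficients is {\it universal} if its values on $\Z^k$ include all non-negative integers. Ju proved, with the aid of a computer, that such a sum is universal once it represents $1,3,8,9,11,18,19,25,27,43,98$, and $109$, and that the number of proper universal sums is $234$. Starting, as he does, from the known list of universal ternary sums, we give a short proof of both statements that can be checked by hand. It uses an elementary lemma on pairs of reflections and a descent that divides by $5$, $7$, or $11$.
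\end{abstract}

\maketitle

\section{Introduction}

For $m\ge3$, the {\it generalized $m$-gonal numbers} are the values of
$$
P_m(x)=\frac{(m-2)x^2-(m-4)x}{2}
$$
at integers $x$. A sum $\alpha_1P_m(x_1)+\cdots+\alpha_kP_m(x_k)$ with positive integer coefficients {\it represents} $N$ if it takes the value $N$ on $\Z^k$. It is {\it universal} if it represents every integer $N\ge0$, and {\it proper universal} if, in addition, no sum obtained by deleting some of its terms is universal.

The classical examples are Lagrange's sum of four squares and Gauss' sum of three triangular numbers. By the $15$-theorem of Conway and Schneeberger (see \cite{b}), a weighted sum of squares is universal if it represents the positive integers up to $15$. The corresponding bound is $8$ for triangular numbers, by Bosma and Kane \cite{bk}, and $60$ for generalized octagonal numbers, by Ju and Oh \cite{jo}. Kane and Liu \cite{kl} studied these bounds for general $m$.

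From now on $m=5$, and we put
$$
\Phi_{\alpha_1,\dots,\alpha_k}=\alpha_1P_5(x_1)+\cdots+\alpha_kP_5(x_k).
$$
Work of Guy \cite{guy}, Sun \cite{sun}, Ge and Sun \cite{gs}, and Oh \cite{oh} shows that the universal ternary sums are the twenty sums
\begin{equation}\label{ternary}
\begin{array}{ll}
\Phi_{1,1,\alpha}, & \alpha=1,2,3,4,5,6,8,9,10,\\
\Phi_{1,2,\alpha}, & \alpha=2,3,4,6,8,\\
\Phi_{1,3,\alpha}, & \alpha=3,4,6,7,8,9.
\end{array}
\end{equation}
Building on this list, Ju \cite{ju} found all $234$ proper universal sums and obtained the ``pentagonal theorem of $109$'': a sum $\Phi_{\alpha_1,\dots,\alpha_k}$ is universal precisely when it represents
\begin{equation}\label{twelve}
1,\ 3,\ 8,\ 9,\ 11,\ 18,\ 19,\ 25,\ 27,\ 43,\ 98,\ 109.
\end{equation}
The difficulty lies in five non-universal sums $\Phi_{1,b,p}$, where $(b,p)$ belongs to
$$
E=\{(1,7),\ (2,7),\ (2,5),\ (3,5),\ (1,11)\}.
$$
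For $\Phi_{1,1,11}$, the proof in \cite{ju} uses a genus of four classes, a spinor genus argument, and a computer calculation modulo $144$, which involves $55296$ vectors and $464$ matrices for the first of six residue classes. The fourth coefficient is treated one value at a time, with a numerical check of small integers.

In this article we reprove Ju's results, with two simplifications. First, a descent that divides by $p$ shows that $\Phi_{1,b,p}$ has to be studied only at those $N$ for which $24N+1+b+p$ is prime to $p$. The descent handles all further coefficients together and leaves no small cases to check. It also gives the seven largest numbers in \eqref{twelve} by a formula. Second, the remaining statement about the five ternary sums is proved with a few explicit reflections. Besides \eqref{ternary}, we quote only classical facts on ternary forms of determinants $7$, $10$, and $11$, which are stated in the proof of Lemma \ref{start}.

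We write $\langle a_1,\dots,a_k\rangle$ for the quadratic form $a_1x_1^2+\cdots+a_kx_k^2$. The {\it truant} of a non-universal sum is the smallest positive integer that it fails to represent. For the terminology of genera we refer to \cite{om}.

\section{General tools}

We have $24P_5(x)+1=(6x-1)^2$, and the integers $\pm(6x-1)$ are exactly those prime to $6$. Hence $\Phi_{\alpha_1,\dots,\alpha_k}$ represents $N$ if and only if
\begin{equation}\label{squares}
\alpha_1x_1^2+\cdots+\alpha_kx_k^2=24N+\alpha_1+\cdots+\alpha_k
\end{equation}
is solvable in integers prime to $6$. The first lemma supplies integer solutions, without this last condition.

\begin{lem}\label{start}
Let $n$ be a positive integer.
\begin{enumerate}
\item[(i)] If $5\nmid n$, then $n=x^2+2y^2+5z^2$ for some $x,y,z\in\Z$.
\item[(ii)] If $7\nmid n$ and $n\equiv1\Mod4$, then $n=x^2+y^2+7z^2$ for some $x,y,z\in\Z$ with $x$ odd.
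\item[(iii)] If $11\nmid n$ and $n\equiv5\Mod8$, then $n=x^2+y^2+11z^2$ for some $x,y,z\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
By Dickson \cite{d}, the form $\langle1,2,5\rangle$ represents every positive integer not of the shape $25^j(25l\pm10)$. This gives (i).

The genera of $\langle1,1,7\rangle$ and $\langle1,1,11\rangle$ each contain exactly one other class, namely that of
$$
x^2+2y^2+2yz+4z^2\quad\text{and}\quad x^2+3y^2+2yz+4z^2,
$$
respectively (see the tables \cite{bi}, \cite{t}, and also \cite{kap}). For $p=7,11$, an odd $n$ prime to $p$ is represented by $\langle1,1,p\rangle$ over every $\Z_q$. Indeed, the form is unimodular for $q\nmid 2p$, its part $\langle1,1\rangle$ represents all units of $\Z_p$, and its values $1,5,p,p+4$ cover the odd classes modulo $8$. So some form in the genus represents $n$, by \cite[102:5]{om}. If the diagonal form does, we are done, since $n\equiv1\Mod4$ forces one of $x,y$ to be odd. Suppose that the other form does.

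In (ii), we have $n=x^2+2y(y+z)+4z^2$, so $x$ is odd and $y(y+z)$ is even. Replacing $y$ by $-y-z$ if necessary, we may write $y=2u$. Then $n=x^2+(u+2z)^2+7u^2$.

In (iii), putting $u=3y+z$ gives $3n=3x^2+u^2+11z^2\equiv7\Mod8$. If $x$ is even, then $u$ is even, $z$ is odd, and $u^2+3x^2\equiv4\Mod8$. In that case $\frac{u-x}2$ is odd, and we replace $(u,x)$ by $(\frac{u+3x}2,\frac{u-x}2)$, which preserves $u^2+3x^2$. So we may take $x$ odd. Then $6\mid u^2+11z^2$, and we may choose the sign of $u$ so that $u\equiv z\Mod6$. Now
$$
n=x^2+\Big(\frac{u+11z}6\Big)^2+11\Big(\frac{u-z}6\Big)^2,
$$
as required.
\end{proof}

We pass from one solution to another by reflections. Let $f=\langle1,a_2,\dots,a_k\rangle$ with positive integers $a_i$, and let $B$ be the symmetric bilinear form with $B(v,v)=f(v)$. For $0\ne r\in\Z^k$, put
$$
\lambda_r(v)=\frac{2B(v,r)}{f(r)},\qquad \sigma_r(v)=v-\lambda_r(v)\,r.
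$$
The reflection $\sigma_r$ preserves $f$. Call a vector of $\Z^k$ {\it odd} if all its coordinates are odd. If $v\in\Z^k$ and $\lambda_r(v)\in\Z$, then $\sigma_r(v)\in\Z^k$. If $v$ is odd and $\lambda_r(v)\in2\Z$, then $\sigma_r(v)$ is odd.

The next lemma is the crystallographic restriction familiar from root systems. Our use of it is a variant of Oh's argument with isometries of infinite order \cite[Section 2]{oh}, which is also used in \cite{ju}. It replaces, as well, the theorem of Jones on binary forms that both papers need.

\begin{lem}\label{reflect}
Suppose that $\sigma_r$ and $\sigma_s$ map a set $S\subset\Z^k$ into itself, and that
$$
\kappa=\frac{4B(r,s)^2}{f(r)f(s)}
$$
is not an integer. Then $B(v,r)=B(v,s)=0$ for every $v\in S$.
\end{lem}

\begin{proof}
Both reflections preserve the subgroup $L$ of $\Z^k$ generated by $S$. Let $a$ be a rational number with $ar\in L$. Then $L$ contains $(1-\sigma_r)(1-\sigma_s)(ar)=\kappa ar$. Hence $\kappa^jar\in\Z^k$ for all $j\ge0$, which forces $a=0$. For $v\in S$ we have $\lambda_r(v)r=v-\sigma_r(v)\in L$, so $\lambda_r(v)=0$. By symmetry, $\lambda_s(v)=0$.
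\end{proof}

Unless $s$ is specified, we apply this lemma with $s=(1,0,\dots,0)$. Then $\sigma_s$ changes the sign of the first coordinate, and $\kappa=4r_1^2/f(r)$, where $r_1$ is the first coordinate of $r$. The conclusion says in particular that the first coordinate vanishes on $S$. As a first example, we recover a known fact used in \cite{oh} and \cite{ju}.

\begin{lem}\label{seven}
If a positive multiple of $8$ is represented by $x^2+7y^2$, then it has such a representation with $x$ and $y$ odd.
\end{lem}

\begin{proof}
Otherwise every representation has $x,y$ even and $x\equiv y\Mod4$. Then $\lambda_{(1,1)}=(x+7y)/4$ is an integer, so $\sigma_{(1,1)}$ preserves the set of representations. Lemma \ref{reflect}, with $\kappa=1/2$, gives $x=y=0$, a contradiction.
\end{proof}

The last tool is the descent. For $(b,p)\in E$, put
$$
c=\frac{(1+b)(p^2-1)}{24}.
$$
Its values, in the order in which $E$ is listed, are $4,6,3,4,10$. Thus $0<c<p$. Since $24c+1+b=(1+b)p^2$, the prime $p$ divides $24N+1+b$ exactly when $N\equiv c\Mod p$. The following lemma is an instance of Watson's transformation; see \cite[Section 2]{kim} for its use with polygonal numbers.

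\begin{lem}\label{descent}
Let $(b,p)\in E$, let $\beta_1,\dots,\beta_l$ be positive integers, and let $M\ge0$. Then $\Phi_{1,b,p\beta_1,\dots,p\beta_l}$ represents $pM+c$ if and only if $\Phi_{\beta_1,\dots,\beta_l,p,bp}$ represents $M$.
\end{lem}

\begin{proof}
For the first sum, equation \eqref{squares} reads
$$
x^2+by^2+p\sum\beta_iz_i^2=p\Big(24M+\sum\beta_i+p+bp\Big).
$$
For each pair in $E$, the integer $-b$ is a quadratic non-residue modulo $p$. So every solution has $x=px'$ and $y=py'$. Dividing by $p$ gives equation \eqref{squares} for the second sum, and $x'y'$ is prime to $6$ if and only if $xy$ is.
\end{proof}

\section{Universal sums of generalized pentagonal numbers}

We treat the five ternary sums first, then the quaternary and quinary sums, and finally sums of any length. The statement of the following proposition is implicit in the proof of \cite[Theorem 3.1]{ju}; we prove it directly.

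\begin{prop}\label{main}
For $(b,p)\in E$, the sum $\Phi_{1,b,p}$ represents every $N\ge0$ with $N\not\equiv c\Mod p$.
\end{prop}

\begin{proof}
Put $f=\langle1,b,p\rangle$ and $n=24N+1+b+p$, so that $p\nmid n$. A {\it solution} will mean a vector $v=(x,y,z)\in\Z^3$ with $f(v)=n$, and we write $\lambda_r$ for $\lambda_r(v)$. We need an odd solution with $3\nmid xyz$. The signs of $x,y,z$ may be changed freely.

\vskip 0.5pc
\noindent\textbf{Case 1:} $f=\langle1,1,7\rangle$ and $n\equiv9\Mod{24}$.
The set $S$ of solutions with $x$ odd is non-empty by Lemma \ref{start}, and $y\equiv z\Mod2$ on $S$. Suppose that $3\mid x$ throughout $S$. Then $3$ divides $y$ and $z$ as well, so $\lambda_{(2,1,1)}=(2x+y+7z)/6$ is an integer and $\sigma_{(2,1,1)}$ preserves $S$. Lemma \ref{reflect}, with $\kappa=4/3$, gives $x=0$, which is not odd.

So some solution has $x$ prime to $6$, and then $y^2+7z^2\equiv8\Mod{24}$. By Lemma \ref{seven} we may take $y,z$ odd, and the congruence modulo $3$ gives $3\nmid yz$.

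\vskip 0.5pc
\noindent\textbf{Case 2:} $f=\langle1,2,7\rangle$ and $n\equiv10\Mod{24}$.
By Lemma \ref{start}, we have $n/2=y^2+u^2+7w^2$ with $y$ odd, and so $u\equiv w\Mod2$. The number
$$
n-2y^2=\Big(\frac{u+7w}2\Big)^2+7\Big(\frac{u-w}2\Big)^2
$$
is divisible by $8$, and is non-zero because it is prime to $3$. Hence an odd solution exists by Lemma \ref{seven}.

If a solution has $3\nmid y$, then $3\nmid xz$. So suppose that every odd solution has $3\mid y$; exactly one of $x,z$ is then divisible by $3$. On the set of odd solutions with $3\nmid z$, the number $\lambda_{(1,1,0)}=2(x+2y)/3$ is an even integer, so $\sigma_{(1,1,0)}$ preserves this set. By Lemma \ref{reflect}, with $\kappa=4/3$, the set is empty. Thus every odd solution has $3\mid y$, $3\mid z$, and $3\nmid x$.

Take an odd solution with $4\mid x+7z$. One of the three numbers
$$
\lambda_{(1,0,1)}=\frac{x+7z}4,\qquad \lambda_{(1,\pm2,1)}=\frac{x\pm4y+7z}8
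$$
is an even integer $\lambda$, and $3\nmid\lambda$. The corresponding reflection gives an odd solution whose last coordinate $z-\lambda$ is prime to $3$, a contradiction.

\vskip 0.5pc
\noindent\textbf{Case 3:} $f=\langle1,2,5\rangle$ and $n\equiv8\Mod{24}$.
Let $r=(1,1,1)$, so that $\lambda_r=(x+2y+5z)/4$. Solutions exist by Lemma \ref{start}. Since $8\mid n$, a solution that is not odd has $x,y,z$ even and $x\equiv z\Mod4$, so $\lambda_r\in\Z$. If no solution were odd, $\sigma_r$ would therefore preserve the set of all solutions. Lemma \ref{reflect}, with $\kappa=1/2$, would give $x=2y+5z=0$, and hence $5\mid n$.

So there is an odd solution. If $3\nmid x$, then $3\nmid yz$ and we are done. If $3\mid x$, then exactly one of $y,z$ is divisible by $3$. The numbers $\pm x\pm2y$ cover the odd classes modulo $8$, so we may assume that $8\mid x+2y+5z$. Then $\lambda_r$ is even and prime to $3$, and $\sigma_r(v)$ is an odd solution whose first coordinate is prime to $3$.

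\vskip 0.5pc
\noindent\textbf{Case 4:} $f=\langle1,3,5\rangle$ and $n\equiv9\Mod{24}$.
By Lemma \ref{start}, we have $2n/3=u^2+2y^2+5w^2\equiv6\Mod8$. If $u,w$ are even, this forces $u+w\equiv2\Mod4$. Otherwise both are odd, and a change of sign achieves the same. Thus
$$
(x,y,z)=\Big(\frac{u-5w}2,\ y,\ \frac{u+w}2\Big)
$$
is a solution with $z$ odd, and $x^2+3y^2\equiv4\Mod8$. Let $r=(1,1,0)$, so that $\lambda_r=(x+3y)/2$; we use $\sigma_r$ as in \cite[Lemmas 2.1 and 2.2]{gs}. If $x,y$ are even, then $\lambda_r$ is odd and $\sigma_r(v)$ is odd. So an odd solution exists.

In any solution, $3\mid x$ if and only if $3\mid z$. If $3$ divided $x$ and $z$ in all odd solutions, then $\lambda_{(1,0,1)}=(x+5z)/3$ would be an even integer on them, and Lemma \ref{reflect}, with $\kappa=2/3$, would give $x=0$. So some odd solution has $3\nmid xz$. If $3\mid y$, choose the sign of $y$ so that $4\mid x+3y$. Then $\lambda_r$ is even and prime to $3$, and $\sigma_r(v)=(x-\lambda_r,y-\lambda_r,z)$ is odd. Its last two coordinates are prime to $3$, and hence so is the first.

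\vskip 0.5pc
\noindent\textbf{Case 5:} $f=\langle1,1,11\rangle$ and $n\equiv13\Mod{24}$.
Solutions exist by Lemma \ref{start}. If $3\nmid z$, then $3\nmid xy$. If $3\mid z$, then exactly one of $x,y$ is divisible by $3$.

Suppose first that no solution is odd. Then every solution, up to interchanging $x$ and $y$, has $x$ odd and $y,z$ even. As $y^2+11z^2\equiv4\Mod8$, we have $y+11z\equiv2\Mod4$. If $3\mid z$, choose the sign of $x$ so that $\lambda_{(2,1,1)}=(2x+y+11z)/8$ is an integer. This integer is prime to $3$, so after reflecting we may assume that $3\nmid z$. Now choose the sign of $y$ so that $y\equiv z\Mod3$. Then $\lambda_{(0,1,1)}=(y+11z)/6$ is an odd integer and $\sigma_{(0,1,1)}(v)$ is odd, a contradiction.

So odd solutions exist. Suppose that all of them have last coordinate divisible by $3$. Changing notation, let $T$ be the set of odd solutions of the shape $v=(x,3y,3z)$ with $x,y,z\in\Z$. It is non-empty, and $3\nmid x$ on $T$. We use the following four vectors.
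$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
 & r=(0,1,1) & s=(3,-2,-1) & s'=(3,2,-1) & w=(6,1,-1)\\ \hline
f & 12 & 24 & 24 & 48\\
\lambda & \frac{y+11z}2 & \frac{x-2y-11z}4 & \frac{x+2y-11z}4 & \frac{2x+y-11z}8
\end{array}
$$
If one of these numbers $\lambda$ is an even integer, the reflected vector is an odd solution with last coordinate $3z\pm\lambda$. Therefore, for $v\in T$,
\begin{equation}\label{rule}
\text{if $\lambda\in2\Z$, then $\lambda\in6\Z$ and the reflected vector lies in $T$.}
\end{equation}

Let $S$ be the set of $v\in T$ with $x\equiv y\equiv z\Mod4$. Every element of $T$ can be moved into $S$ by changing the signs of $y$ and $z$ as needed. Let $v\in S$. Then $\lambda_r$ is even, so $y\equiv z\Mod3$ by \eqref{rule}. The numbers $\lambda_s$ and $\lambda_{s'}$ are integers with odd difference $y$. Since $4\lambda_{s'}\equiv x\not\equiv0\Mod3$, \eqref{rule} shows that $\lambda_{s'}$ is odd. Hence $\lambda_s$ is even, and so $6\mid\lambda_s$. This proves that
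\begin{equation}\label{cong}
x\equiv2y+11z\Mod{24}\quad\text{and}\quad x\equiv y\equiv z\not\equiv0\Mod3\qquad\text{on $S$}.
\end{equation}
By changing signs, we see that $3\nmid xyz$ on all of $T$, and that an element of $T$ with $x\equiv y\equiv z\Mod3$ already lies in $S$.

We claim that $\sigma_s$ and $\sigma_r$ preserve $S$. For $v\in S$, write $\lambda_s=6j$ and $\lambda_r=6i$. Both images of $v$ lie in $T$, and in terms of $(x,y,z)$ they are given by
$$
\sigma_s:\ (x-18j,\ y+4j,\ z+2j),\qquad \sigma_r:\ (x,\ y-2i,\ z-2i).
$$
Modulo $3$, the three numbers $z$, $y+4j\equiv z+j$, and $z+2j$ are non-zero. Hence $3\mid j$, and $\sigma_s(v)\in S$. For $\sigma_r$ it suffices to show that $i$ is even. If $i$ is odd, then $(-x,y-2i,z-2i)$ defines an element of $S$, and \eqref{cong} gives
$$
-x\equiv2y+11z-26i\equiv x-2i\Mod{24}.
$$
Thus $i\equiv x\equiv z\Mod4$, and $y=12i-11z\equiv z\Mod{48}$. Using \eqref{cong} again,
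$$
8\lambda_w=2x+y-11z\equiv5y+11z\equiv16z\Mod{48}.
$$
So $\lambda_w$ is even and prime to $3$, contrary to \eqref{rule}. This proves the claim.

Since $B(r,s)=-13$, Lemma \ref{reflect} applies to $r$ and $s$ with $\kappa=169/72$. It gives $\lambda_r=\lambda_s=0$ on $S$, that is, $x=y=-11z$. But then $11$ divides $n=x^2+9y^2+99z^2$. This contradiction completes the proof.
\end{proof}

We now carry out the escalation, following \cite{b} and \cite{ju}. Let $\alpha_1\le\cdots\le\alpha_k$ and $0\le j\le k$. If $\Phi_{\alpha_1,\dots,\alpha_j}$ has truant $t$ and $\Phi_{\alpha_1,\dots,\alpha_k}$ represents $t$, then one of the later terms must contribute to $t$, so
\begin{equation}\label{esc}
j<k\quad\text{and}\quad\alpha_{j+1}\le t.
\end{equation}
The generalized pentagonal numbers begin $0,1,2,5,7,12$. So the empty sum, $\Phi_1$, $\Phi_{1,1}$, $\Phi_{1,2}$, and $\Phi_{1,3}$ have truants $1$, $3$, $11$, $8$, and $9$. The coefficients of a sum that represents these five integers therefore begin with one of the $25$ triples
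\begin{equation}\label{triples}
(1,1,\alpha),\ 1\le\alpha\le11;\qquad(1,2,\alpha),\ 2\le\alpha\le8;\qquad(1,3,\alpha),\ 3\le\alpha\le9.
\end{equation}
These are the twenty triples in \eqref{ternary} and the five triples $(1,b,p)$ with $(b,p)\in E$.

The remaining truants come from Proposition \ref{main} and Lemma \ref{descent}. The non-negative integers missed by $\Phi_{1,b,p}$ are the numbers $pM+c$ such that $M\ge0$ is missed by $\Phi_{1,p,bp}$. The least such $M$ is $3$, so the truant of $\Phi_{1,b,p}$ is $3p+c$. In the same way, since $\Phi_{1,2,11,11}$ and $\Phi_{1,3,11,11}$ have truants $8$ and $9$, the truants of $\Phi_{1,1,11,22}$ and $\Phi_{1,1,11,33}$ are
$$
11\cdot8+10=98\quad\text{and}\quad11\cdot9+10=109.
$$
These seven sums are listed in Table 3.1. Its last two columns are established in the next two theorems.

\vskip 1pc
\begin{center}
\begin{tabular}{lccclc}
\multicolumn{6}{c}{Table 3.1. Proper universal sums $\Phi+\alpha P_5$ with largest coefficient $\alpha$}\\
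\hline
$\Phi$ & $p$ & $c$ & Truant & $\alpha$ & Number\\ \hline
$\Phi_{1,1,7}$ & $7$ & $4$ & $25$ & $7$, $11$--$25$ & $16$\\
$\Phi_{1,2,7}$ & $7$ & $6$ & $27$ & $7$, $9$--$27$ & $20$\\
$\Phi_{1,2,5}$ & $5$ & $3$ & $18$ & $5$, $7$, $9$--$18$ & $12$\\
$\Phi_{1,3,5}$ & $5$ & $4$ & $19$ & $5$, $10$--$19$ & $11$\\
$\Phi_{1,1,11}$ & $11$ & $10$ & $43$ & $11$--$43$ except $22$, $33$ & $31$\\ \hline
$\Phi_{1,1,11,22}$ & $11$ & $10$ & $98$ & $22$, $33$, $44$--$98$ & $57$\\
$\Phi_{1,1,11,33}$ & $11$ & $10$ & $109$ & $33$, $44$--$109$ & $67$\\ \hline
\end{tabular}
\end{center}
\vskip 1pc

Let $\Phi$ be one of these seven sums, let $t$ be its truant, and let $\Phi+\alpha P_5$ denote the sum with one more term, of coefficient $\alpha$. Then
\begin{equation}\label{coprime}
\Phi+\alpha P_5\ \text{ is universal whenever $\alpha\le t$ and $p\nmid\alpha$.}
\end{equation}
Indeed, if $\Phi$ misses $N\ge0$, then $N\ge t$ and $N\equiv c\Mod p$. So $N-\alpha$ is non-negative and not congruent to $c$, and $\Phi$ represents it by Proposition \ref{main}.

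\begin{thm}\label{quaternary}
For $(b,p)\in E$ and $p\le\alpha\le3p+c$, the sum $\Phi_{1,b,p,\alpha}$ is universal, with the two exceptions $\Phi_{1,1,11,22}$ and $\Phi_{1,1,11,33}$. The number of proper universal sums with four terms is $90$.
\end{thm}

\begin{proof}
By \eqref{coprime}, and since $c<p$, it remains to treat the family of sums
$$
\Phi_{1,b,p,dp},\qquad(b,p)\in E,\quad d\in\{1,2,3\},\quad d=1\text{ if }p=11.
$$
Suppose that they are not all universal. Let $N\ge0$ be the least integer missed by any of them, say by $\Phi_{1,b,p,dp}$. Proposition \ref{main} gives $N=pM+c$ with $0\le M<N$, and by Lemma \ref{descent} the sum $\Phi_{1,d,p,bp}$ misses $M$. In particular $\Phi_{1,d,p}$ is not universal. As $(1,d,p)$ occurs in \eqref{triples}, we get $(d,p)\in E$. So $\Phi_{1,d,p,bp}$ belongs to the family, contrary to the minimality of $N$.

By \eqref{esc} and \eqref{triples}, every proper universal sum with four terms is among the universal sums just found. In view of \eqref{ternary}, the only shorter subsum of $\Phi_{1,b,p,\alpha}$ that can be universal is $\Phi_{1,b,\alpha}$. Discarding the values of $\alpha$ for which it is universal leaves the first five rows of Table 3.1, and $16+20+12+11+31=90$.
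\end{proof}

\begin{thm}\label{quinary}
The sums $\Phi_{1,1,11,22,\alpha}$ with $22\le\alpha\le98$ and $\Phi_{1,1,11,33,\alpha}$ with $33\le\alpha\le109$ are universal. The number of proper universal sums with five terms is $124$.
\end{thm}

\begin{proof}
By \eqref{coprime}, it remains to treat $\Phi_{1,1,11,11d,11e}$ with $d\in\{2,3\}$ and $d\le e\le d+6$. By Proposition \ref{main} and Lemma \ref{descent}, this sum is universal if $\Phi_{1,d,e,11,11}$ is. Now $(1,d,e)$ occurs in \eqref{triples}. So either $\Phi_{1,d,e}$ is universal, or $(d,e)\in E$ and $\Phi_{1,d,e,11}$ is universal by Theorem \ref{quaternary}. This proves the first assertion.

By \eqref{esc} and Theorem \ref{quaternary}, every proper universal sum with five terms is among those in the statement. By \eqref{triples}, a universal subsum of $\Phi_{1,1,11,11d,\alpha}$ must begin with $(1,1,11)$. So the only shorter subsum that can be universal is $\Phi_{1,1,11,\alpha}$, which is universal exactly when $\alpha\le43$ and $\alpha\ne22,33$. This leaves the last two rows of Table 3.1, and $57+67=124$.
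\end{proof}

\begin{thm}[Ju's pentagonal theorem of $109$]
A sum $\Phi_{\alpha_1,\dots,\alpha_k}$ is universal if and only if it represents the twelve integers in \eqref{twelve}. Up to the order of the terms, the number of proper universal sums is $234$.
\end{thm}

\begin{proof}
Necessity is clear. Suppose that the sum represents the twelve integers, and arrange its coefficients in non-decreasing order. They begin with a triple in \eqref{triples}. All truants in Table 3.1 occur in \eqref{twelve}. So, applying \eqref{esc} at most twice more, we find that the sum begins with one of the universal sums in \eqref{ternary}, Theorem \ref{quaternary}, or Theorem \ref{quinary}. It is therefore universal. If it is proper, it equals this initial part and has three, four, or five terms. Hence there are $20+90+124=234$ proper universal sums.
\end{proof}

\end{document}
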